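\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\QED}{\hspace*{\fill}\rule{2.5mm}{2.5mm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof\ }}{\QED\par\medskip}
\numberwithin{equation}{section}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\tv}{\tilde v}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\mathrm{Re}\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{\emph{#1:}}}

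\title{Optimal Schwarz Waveform Relaxation for\\ Decompositions with Loops and Cross Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimized Schwarz waveform relaxation methods are designed by approximating optimal transmission conditions, for which the iteration reaches the exact solution in finitely many steps. Optimal conditions between neighboring subdomains are known for strips, and more generally when the subdomains form no loop. We decide when they exist for arbitrary non-overlapping decompositions, cross points included, for finite volume discretizations of advection reaction diffusion equations with variable coefficients. What matters is the parity of the loops: the parallel algorithm has optimal conditions if and only if the subdomains can be colored with two colors. The alternating algorithm has them for every decomposition. The negative part comes from an identity for the iteration operator $\cT$: the ratio $\det(I+\cT)/\det(I-\cT)$ does not depend on the transmission conditions. For the positive part we obtain, on sufficiently fine two dimensional meshes, real and causal operators with an iteration count that does not grow under uniform refinement, and is independent of the time step, the time interval and the coefficients. For the differential equation itself we prove the obstruction when there are no cross points, and we give optimal operators in closed form for any even number of periodic strips.
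\end{abstract}

\section{Introduction}

Schwarz waveform relaxation, introduced in \cite{GS,GiKe}, solves an evolution problem by iterating over subproblems in space-time. Its speed is governed by the transmission conditions. For two subdomains, the Dirichlet to Neumann operators of the neighbors give the exact solution in two iterations. Nonlocal conditions were proposed for steady problems in \cite{HTJ}, and Nataf, Rogier and de Sturler \cite{NRS} showed that they give convergence in $J$ steps on $J$ strips; see \cite{GHN} for evolution problems and \cite{CGS} for other nilpotent subdomain iterations. Such conditions are called optimal, and optimized conditions are their local approximations. For advection reaction diffusion equations on two half planes, Bennequin, Gander, Gouarin and Halpern \cite{BGGH} determined the asymptotically best Robin and Ventcel approximations, and observed that these also work well with cross points. For recent results on bounded time windows, see \cite{AGK}.

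With cross points, however, it has not been clear that there are optimal conditions to approximate. Nier \cite{Nier} treated decompositions whose graph has no cycle, and for cycles the expectation has been negative, see the accounts in \cite{Nataf,GK}. Finite termination has since been obtained by changing what is exchanged. The method of Gander and Kwok \cite{GK} converges in two steps on any decomposition, but subdomains also communicate with non-neighbors. Leng and Ju \cite{LJ} exchange the content of perfectly matched layers on checkerboards, and Gander and Zhang \cite{GZ} use a block LU factorization. With nonlocal exchange operators, Claeys and Parolin \cite{CP} obtain geometric convergence.

In this paper we answer the existence question for the unmodified non-overlapping algorithm of \cite{BGGH}, in which each transmission operator acts on one interface and is the same in every iteration. An odd cycle of subdomains, for example a triple point, excludes finite termination of the parallel algorithm, whatever the operators. For the discretized problem this is the only obstruction, and it disappears when the subdomains are solved one after the other. The proofs borrow three ideas from other fields: the expansion of determinants over loops \cite{LeJan}, Friedland's approach to inverse eigenvalue problems \cite{Fri}, and linearization at a degenerate feedback, introduced for pole placement by Wang \cite{Wang}, see also \cite{RSW}. The last two prescribe eigenvalues, and thus bound the number of iterations only by the number of unknowns. Most of our work goes into a bound independent of the mesh.

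\section{Model Problem and Main Results}\label{sec:main}

Let $\Omega$ be a bounded Lipschitz domain in $\R^d$, $d\ge2$, or a flat torus. We consider
\begin{equation}\label{eq:model}
 \mathcal{L}u:=\partial_tu+\nabla\cdot(\vec a u-\nu\nabla u)+bu=f
 \quad\mbox{in }\Omega\times(0,T),
\end{equation}
with $u=0$ on $\partial\Omega$ and initial value $u_0$. The coefficients are bounded measurable functions of space, with $\nu\ge\nu_0>0$ and $b\ge0$.

The domain is split into connected non-overlapping subdomains $\Omega_1,\dots,\Omega_J$. They are the vertices of a graph $\cG$, which has an edge $e=\{i,j\}$ when $\Omega_i$ and $\Omega_j$ share an interface $\Gamma_e$ of positive surface measure. Let $E$ be the number of edges. Recall that $\cG$ is \emph{bipartite} if it can be colored with two colors, or equivalently has no odd cycle. For $e=\{i<j\}$, let $\vec n_e$ point from $\Omega_i$ to $\Omega_j$, and denote the Cauchy data on $\Gamma_e$ by
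\[
 \gamma_eu:=\big(u,\ (\nu\nabla u-\vec au)\cdot\vec n_e\big).
\]
Given linear operators $\cB_{ij}$, the \emph{parallel algorithm} computes for $n=1,2,\dots$
\begin{equation}\label{eq:swr}
 \begin{array}{rcll}
 \mathcal{L}u_i^n&=&f&\mbox{in }\Omega_i\times(0,T),\\
 u_i^n(\cdot,0)&=&u_0&\mbox{in }\Omega_i,\\
 \cB_{ij}\gamma_eu_i^n&=&\cB_{ij}\gamma_eu_j^{n-1}&\mbox{on }\Gamma_e\times(0,T),\ e=\{i,j\},
 \end{array}
\end{equation}
where the data $\cB_{ij}\gamma_eu_j^0$ are an arbitrary initial guess. In the \emph{alternating algorithm}, $u_j^{n-1}$ is replaced by $u_j^n$ when $j<i$.

We call the operators \emph{optimal} if the subdomain problems are well posed and, for some $n$, the $n$-th iterate is exact for every initial guess. We do not ask that $n$ be minimal. For the parallel algorithm this means that the operator $\cT$, which maps the error of one iteration to that of the next, is nilpotent. Table \ref{tab} summarizes the answer.

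\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|c|}
\hline
Graph $\cG$ & Example & Parallel & Alternating\\
\hline\hline
no cycle (known) & strips & yes & yes\\
\hline
only even cycles & checkerboard & yes & yes\\
\hline
an odd cycle & triple point & no & yes\\
\hline
\end{tabular}
\caption{Existence of optimal operators for the discretized problem.}
\label{tab}
\end{table}

\subsection{The Discretized Algorithm}

Take a polyhedral mesh with cells $K$ and facets $\sigma$, such that each subdomain is a union of cells connected through facets. We use $N_t$ backward Euler steps and a finite volume scheme with unknowns $u_K$, $u_\sigma$,
\begin{equation}\label{eq:fv}
 |K|\Big(\frac{u_K-\tau u_K}{\Delta t}+b_Ku_K\Big)+\sum_{\sigma\subset\partial K}F_{K\sigma}=|K|f_K,
 \qquad F_{K\sigma}=m_{K\sigma}u_K-m_{\sigma K}u_\sigma .
\end{equation}
Here $\tau$ is the delay by one time step, $b_K\ge0$, $u_\sigma=0$ on $\partial\Omega$, and $F_{K\sigma}+F_{K'\sigma}=0$ on a facet between $K$ and $K'$. The weights $m_{K\sigma}$, $m_{\sigma K}$ are any positive numbers; this covers the upwind and exponentially fitted two point schemes.

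On $\Gamma_e$, $e=\{i<j\}$, each side has its own copy of $u_\sigma$. The Cauchy data are $(u_\sigma,-F_{K\sigma})$ seen from $\Omega_i$, and $(u_\sigma,F_{K'\sigma})$ seen from $\Omega_j$. Let $n_e$ be the number of facets of $\Gamma_e$ and $N=\sum_en_e$. A transmission operator is any complex $n_eN_t\times2n_eN_t$ matrix, so it may be nonlocal in space and time.

\begin{theorem}[Determinant Identity]\label{th:det}
There is a number $\mu\ge0$, independent of $N_t$ and of the transmission operators, such that whenever the subdomain problems are well posed,
\begin{equation}\label{eq:det}
 \det(I+\cT)=e^{2N_t\mu}\det(I-\cT).
\end{equation}
We have $\mu=0$ if and only if $\cG$ is bipartite. If the spectral radius $\rho$ of $\cT$ is less than one, then $\artanh\rho-\rho\ge\mu/(2N)$.
\end{theorem}

The number $\mu$ is given in \eqref{eq:mu}. It is a weighted count of the closed paths which cross the interfaces an odd number of times.

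\begin{theorem}[Existence of Optimal Operators]\label{th:iff}
For every mesh and decomposition, the alternating algorithm has optimal operators. The parallel algorithm has optimal operators if and only if $\cG$ is bipartite. In both cases one can use a Dirichlet condition on one side of each interface, and on the other side a Robin condition with one complex parameter per facet.
\end{theorem}

For these Robin conditions our bound on the number of iterations grows with the mesh. To do better, we measure how well the interfaces are connected. A \emph{channel} from $\Gamma_f$ to $\Gamma_e$ is a sequence $\sigma_0,K_1,\sigma_1,\dots,K_m,\sigma_m$ of distinct, successively incident facets and cells, with $\sigma_0\subset\Gamma_f$, $\sigma_m\subset\Gamma_e$, and no other facet on $\Gamma_e\cup\Gamma_f$. The decomposition has \emph{width} $\kappa$ if any two interfaces are joined by $\kappa$ disjoint channels, whose cells lie in $\Omega_i$ when both interfaces border $\Omega_i$. For $d=2$ we also ask that these channels join a simple arc of $\Gamma_f$ to a simple arc of $\Gamma_e$, the two arcs meeting at most at their end points.

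\begin{theorem}[Mesh Independent Number of Iterations]\label{th:real}
Let $\Omega\subset\R^2$ and $E\ge2$, and let the decomposition have width $\kappa$ for an odd $\kappa\ge4(E+1)^2$. Then there are real transmission operators, which are causal convolutions in time with kernels independent of $N_t$, for which the alternating algorithm is exact after at most
\begin{equation}\label{eq:nstar}
 n^*=8(E+1)^3\,\frac N\kappa
\end{equation}
iterations. If $\cG$ is bipartite, there are such operators for which the parallel algorithm is exact after at most $2n^*$ iterations. For $d\ge3$ the same holds for all weights outside an algebraic hypersurface.
\end{theorem}

Three comments place these results:
\begin{enumerate}
\item On a Cartesian grid with subdomains of $m\times m$ cells, any two sides of a subdomain are joined by $m$ disjoint straight or L-shaped channels. Following a shortest chain of subdomains, we find the width $m$. Hence we can take $N/\kappa\le2E$, and for large $m$ the bound \eqref{eq:nstar} depends only on $E$.
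\item For strips the count $J$ of \cite{NRS} is much smaller than \eqref{eq:nstar}, which we have not tried to optimize. Theorem \ref{th:real} is an existence result: we have no bound on the norms of the operators as the mesh is refined.
\item Theorem \ref{th:det} does not conflict with \cite{GK,LJ,GZ}, since these methods exchange more than the data in \eqref{eq:swr}.
\end{enumerate}

\subsection{The Continuous Algorithm}

For the differential equation we assume that the subdomains are Lipschitz and that the closed interfaces $\Gamma_e$ are pairwise disjoint. Loops then arise from holes in $\Omega$ or from periodicity. We consider operators which are convolutions in time, and apply a Laplace transform, so that $\partial_t$ becomes $s$. Let $X_e$ be the space of traces of $H^1_0(\Omega)$ on $\Gamma_e$. Then $\cB_{ij}(s)$ may be any bounded operator from $X_e\times X_e'$ to a Hilbert space. Optimality means well posedness and $\cT(s)^n=0$, for some $n$ and all $s$ with large real part.

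\begin{theorem}[Odd Cycles, Continuous]\label{th:cont}
Suppose that $\cG$ is not bipartite, and let $s>\|\vec a\|_\infty^2/(4\nu_0)$. There are no bounded operators $\cB_{ij}(s)$ for which the subdomain problems are well posed and $\cT(s)$ is nilpotent. In particular, the parallel algorithm has no optimal operators.
\end{theorem}

\begin{theorem}[Periodic Strips, Continuous]\label{th:ring}
Let the coefficients be constant, and let a two dimensional torus be cut into $J\ge3$ parallel strips of arbitrary widths. The parallel algorithm has optimal operators if and only if $J$ is even. For even $J$, the causal operators \eqref{eq:ringB}, \eqref{eq:ringalpha} give the exact solution after at most $2J+1$ iterations. They differ from the transparent operators of the half plane by smoothing operators.
\end{theorem}

\section{Abstract Results}

From the first iteration on, the errors solve the homogeneous equation in each subdomain, and are determined by their Dirichlet traces. Let $X=\bigoplus_eX_e$, where $X_e=\R^{n_e}$ in the discrete case; we complexify without comment. Let $\Lambda_i$ map the traces on the interfaces of $\Omega_i$ to the outward normal components of $\nu\nabla u-\vec au$, and extend it by zero to $X$. Put $o_{ie}=1$ if $i$ is the smaller vertex of $e$, and $o_{ie}=-1$ otherwise. We define
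\[
 (\tilde\Lambda_i)_{ef}:=o_{ie}o_{if}(\Lambda_i)_{ef},\qquad
 A:=\sum_i\Lambda_i,\qquad \tilde A:=\sum_i\tilde\Lambda_i .
\]
Thus $A$ is the usual interface operator, and $\tilde A$ belongs to the problem in which the solution changes sign across every interface.

In the discrete case, regarding $\tau$ in \eqref{eq:fv} as a number makes these matrices analytic near $\tau=0$. Substituting the $N_t\times N_t$ shift for $\tau$ in their power series gives the space-time operators, which are block lower triangular. For $\tau=0$, write the facet equations as $-\sum_KF_{K\sigma}=0$. The matrix of the scheme then has nonpositive off-diagonal entries, positive column sums for the cells, and zero column sums for the facets, each of which is coupled to a cell. It is therefore a nonsingular M-matrix, and so are its principal submatrices and its Schur complement $A$. Such matrices and their inverses have positive principal minors, and the inverses are nonnegative, even positive in the irreducible case \cite{BP}.

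\subsection{The Parallel Algorithm}

We describe a family $(u_i)$ of local errors by the pair $(x',x'')\in X\times X$ of its traces from the sides with the smaller and the larger index. Then $\cT=M^{-1}M'$, where $Mu=(\cB_{ij}\gamma_eu_i)$ and $M'u=(\cB_{ij}\gamma_eu_j)$. For $e=\{i<j\}$ set
\[
 (B_\pm u)_e:=\gamma_eu_i\mp\gamma_eu_j,\qquad
 Q:=\bigoplus_e\begin{pmatrix}\cB_{ij}\\ \cB_{ji}\end{pmatrix},\qquad
 \Sigma_0:=\bigoplus_e\begin{pmatrix}I&0\\0&-I\end{pmatrix},
\]
and let $O(x',x''):=(x',-x'')$.

\begin{lemma}\label{lem:fact}
We have $M-M'=\Sigma_0QB_+$ and $M+M'=QB_-$. The operator $B_-O$ is obtained from $B_+$ by replacing each $\Lambda_i$ by $\tilde\Lambda_i$. In the variables $(x'-x'',x'')$,
\begin{equation}\label{eq:tri}
 B_+=\begin{pmatrix}I&0\\ *&A\end{pmatrix},\qquad
 B_-O=\begin{pmatrix}I&0\\ *&\tilde A\end{pmatrix}.
\end{equation}
\end{lemma}
\begin{proof}
The first two identities follow from the definitions. If $x_i$ denotes the traces of $u_i$, then $(B_+u)_e=(x'_e-x''_e,(\Lambda_ix_i+\Lambda_jx_j)_e)$. The operator $O$ multiplies $x_{i,f}$ by $o_{if}$. Since $o_{ie}=1$ and $o_{je}=-1$, we get $(B_-Ou)_e=(x'_e-x''_e,(\tilde\Lambda_ix_i+\tilde\Lambda_jx_j)_e)$. Taking $x'=x''$ gives the second columns in \eqref{eq:tri}.
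\end{proof}

The transmission operators thus enter $I+\cT$ and $I-\cT$ only through common factors. In infinite dimensions these two operators need not have determinants, and we use the next lemma instead. Let $\cS$ be the ideal of compact operators whose singular values $s_n$ decay faster than any power of $n$; see \cite{Simon} for traces and Fredholm determinants. An operator $U$ is unipotent if $U-I$ is nilpotent.

\begin{lemma}\label{lem:uni}
If $U_1,U_2$ are bounded unipotent operators on a Hilbert space and $U_2U_1-I\in\cS$, then $\det(U_2U_1)=1$.
\end{lemma}
\begin{proof}
Write $U_1^{-1}=I+N_1$ and $U_2=I+N_2$, with $N_1^k=N_2^k=0$. Then $N_2-N_1=(U_2U_1-I)U_1^{-1}\in\cS$. The function
\[
 \Delta(z):=\det\big((I+zN_2)(I+zN_1)^{-1}\big)=\det\big(I+z(N_2-N_1)(I+zN_1)^{-1}\big)
\]
is entire and has no zeros. For every $p\in(0,1)$,
\[
 \log|\Delta(z)|\le\sum_n\log\big(1+C(1+|z|)^ks_n(N_2-N_1)\big)\le C_p(1+|z|)^{kp}.
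\]
An entire function of order less than one without zeros is constant, so $\Delta(1)=\Delta(0)=1$.
\end{proof}

\subsection{The Alternating Algorithm}

For $e=\{i<j\}$, let $\Lambda^{(1)}$ and $\Lambda^{(2)}$ have the same $e$-th block row as $\Lambda_i$ and $\Lambda_j$ respectively, so that $A=\Lambda^{(1)}+\Lambda^{(2)}$. If both sides have the trace $x$, their Cauchy data are
\begin{equation}\label{eq:R}
 (R_1x)_e:=\big(x_e,(\Lambda^{(1)}x)_e\big),\qquad
 (R_2x)_e:=\big(x_e,-(\Lambda^{(2)}x)_e\big).
\end{equation}
We write $R(w):=R_1-wR_2$ and $R(\infty):=R_2$. The letters $\Phi$ and $\Psi$ always denote block diagonal matrices with blocks of size $n_e\times2n_e$, possibly depending on $\tau$.

\begin{lemma}\label{lem:alt}
For $e=\{i<j\}$, let $\cB_{ij}=\Phi_e$, and let $\cB_{ji}$ select the first component of the Cauchy data. Suppose that $\Phi R_1$ is invertible and $((\Phi R_1)^{-1}\Phi R_2)^m=0$. Then the discrete subdomain problems are well posed, and the alternating algorithm is exact after $m+1$ iterations. If $\cG$ is bipartite and one color is numbered first, the parallel algorithm is exact after $2m+2$ iterations.
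\end{lemma}
\begin{proof}
If the edges are grouped by their smaller vertex, $\Phi R_1$ is block triangular. Its diagonal blocks represent the subdomain problems with zero data on the Dirichlet sides, which gives well posedness. After each alternating iteration the errors have a common trace $x^n$, and $\Phi R_1x^{n+1}=\Phi R_2x^n$. Hence $x^{m+1}=0$. In the bipartite case, the parallel iterates form two interleaved alternating sequences, which start with the first color at iterations $1$ and $2$.
\end{proof}

The next theorem concerns any two real matrices $\Lambda^{(1)},\Lambda^{(2)}$ with $E\times E$ blocks, their sum $A$, and the pencil $R(w)$ defined by \eqref{eq:R}. We draw an \emph{arrow} $f\to e$ of \emph{type} $k\in\{1,2\}$ if the block $R_{k,ef}$ of $R_k$ is not zero. Each $e$ has an arrow $e\to e$ of both types.

\begin{theorem}\label{th:abs}
Let $E\ge2$, $r\ge1$ and $\kappa\ge4(E+1)^2r$ be integers. Assume that
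\begin{enumerate}
\item[(i)] $A$ and its diagonal blocks are invertible;
\item[(ii)] the arrows form a strongly connected graph, and for $e\ne f$ at most one of $\Lambda^{(1)}_{ef}$, $\Lambda^{(2)}_{ef}$ is nonzero, in which case its rank is at least $\kappa$;
\item[(iii)] for some $e_0$, all blocks $(A^{-1})_{ee_0}$ have rank at least $\kappa$.
\end{enumerate}
Then there are a real $\Phi$, real invertible $G,H$, and a nilpotent $\cN$ of index at most $EN/r+1$, such that
\begin{equation}\label{eq:target}
 G\,\Phi R(w)\,H=I-w\cN .
\end{equation}
At this point, the map $(\Phi,G,H)\mapsto G\Phi R(w)H$ into the space of real $N\times N$ pencils is a submersion.
\end{theorem}

\subsection{Outline of the Analysis}

The negative results follow from Lemmas \ref{lem:fact} and \ref{lem:uni}, once we know that an odd cycle forces $\det(A^{-1}\tilde A)>1$. This is shown in Section \ref{sec:odd}. Theorem \ref{th:real} is proved in Section \ref{sec:constr} as follows:
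\begin{enumerate}
\item We build a matrix polynomial $v(w)$ with $r$ columns, and consider those $\Phi$ for which $\Phi R(w)v(w)=0$. These transmission conditions are degenerate.
\item We show that for a generic such $\Phi$ there are no other null vectors. The values $w=0,1,\infty$, where the problem decouples, need separate arguments.
\item We bound the size of the Kronecker blocks of this singular pencil in terms of $N/r$.
\item A small change of $\Phi$ joins these blocks in pairs to nilpotent Jordan blocks, which gives Theorem \ref{th:abs}.
\item We verify the rank assumptions by counting channels, and pass from one time step to all time steps with the implicit function theorem.
\end{enumerate}

\section{Decompositions with an Odd Cycle}\label{sec:odd}

In this section $A$ is taken at $\tau=0$ in the discrete case, and at the given real $s$ in the continuous case. Let $D$ be the common block diagonal of $A$ and $\tilde A$, and write
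\[
 A=D(I-W),\qquad\tilde A=D(I-\tilde W).
\]
The block $W_{ef}$ vanishes unless $e\ne f$ have a common vertex $i$. In that case $W_{ef}=-A_{ee}^{-1}(\Lambda_i)_{ef}$ and $\tilde W_{ef}=o_{ie}o_{if}W_{ef}$.

A \emph{loop} is a sequence $e_1,\dots,e_k$, read cyclically, in which $e_l\ne e_{l+1}$ have a common vertex $i_l$. Its weight is $\tr(W_{e_1e_2}\cdots W_{e_ke_1})$. We call it \emph{odd} if $i_{l-1}\ne i_l$ for an odd number of $l$. Replacing $W$ by $\tilde W$ multiplies the weight by $\prod_lo_{i_{l-1}e_l}o_{i_le_l}$, which is $-1$ exactly for the odd loops. A bipartite graph has no odd loop, since the color changes whenever $i_{l-1}\ne i_l$. The edges of an odd cycle form an odd loop.

If all weights are nonnegative and $W$ has spectral radius less than one, the expansion $\log\det(I-W)=-\sum_k\frac1k\tr W^k$ and its analogue for $\tilde W$ give
\begin{equation}\label{eq:mu}
 \det(A^{-1}\tilde A)=e^{2\mu},\qquad
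 \mu:=\sum_{k}\frac1k\sum_{(e_1,\dots,e_k)\ \mathrm{odd}}\tr(W_{e_1e_2}\cdots W_{e_ke_1}).
\end{equation}

\subsection{The Discrete Case}

\paragraph{Proof of Theorem \ref{th:det} (Determinant Identity):}
the splitting $A=D-DW$ of the M-matrix $A$ is regular, so $W\ge0$ has spectral radius less than one \cite{BP}. The interior matrix of $\Omega_i$ is irreducible. Hence all entries of $(\Lambda_i)_{ef}$ are negative, and all entries of $W_{ef}$ are positive, for any two edges $e\ne f$ at $i$. Every loop therefore has positive weight. Thus \eqref{eq:mu} holds, and $\mu>0$ exactly when $\cG$ is not bipartite.

The space-time versions of $A$ and $\tilde A$ are block triangular, so the ratio of their determinants is $e^{2N_t\mu}$. Since $\det\Sigma_0=\det O=(-1)^{NN_t}$, Lemma \ref{lem:fact} gives $\det(M+M')=e^{2N_t\mu}\det(M-M')$, which is \eqref{eq:det}.

The diagonal blocks of $\cT$ with respect to the subdomains vanish, so its $2NN_t$ eigenvalues $\lambda$ sum to zero. If $\rho<1$, we obtain
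\[
 N_t\mu=\Re\sum_\lambda(\artanh\lambda-\lambda)\le2NN_t(\artanh\rho-\rho),
\]
because the Taylor coefficients of $\artanh\lambda-\lambda$ are nonnegative.\QED

\subsection{The Continuous Case}

By the assumption on $s$, the form $\int\nu\nabla u\cdot\nabla v-u\,\vec a\cdot\nabla v+(b+s)uv$ is coercive on each $H^1(\Omega_i)$. Hence $A$ and $D$ are coercive from $X$ to $X'$.

\begin{lemma}\label{lem:cont}
The blocks $(\Lambda_i)_{ef}$, $e\ne f$, belong to $\cS$. Every loop has positive weight, and $W$ has spectral radius less than one.
\end{lemma}
\begin{proof}
Consider the solutions in $\Omega_i$ with data on $\Gamma_f$ only. Choose $m+1$ strictly nested neighborhoods of $\Gamma_e$ which stay away from $\Gamma_f$. By Caccioppoli's inequality, the restriction of these solutions from one neighborhood to the next, in the $L^2$ norms, factors through the embedding $H_0^1(\Omega_i)\subset L^2(\Omega_i)$. The singular values of this embedding are $O(n^{-1/d})$. The flux on $\Gamma_e$ is bounded by the $L^2$ norm on the last neighborhood, again by Caccioppoli's inequality. Therefore $s_n((\Lambda_i)_{ef})=O(n^{-m/d})$ for every $m$.

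Call an operator positive if it preserves nonnegative functions. We claim that a positive trace class operator $V$ on $X_e$ has $\tr V\ge0$. Let $\gamma$ be the trace on $\Gamma_e$, and let $P:X_e\to H_0^1(\Omega)$ be the extension of least $H^1$ norm, which is positive. With the Dirichlet heat semigroup of $\Omega$, we have $\gamma e^{\eps\Delta}P\to I$ strongly, so
\[
 \tr V=\lim_{\eps\to0}\tr_{L^2(\Omega)}(PV\gamma e^{\eps\Delta}).
\]
The operators on the right are positive and of trace class on $L^2(\Omega)$. Their traces are nonnegative, as one sees by compressing them to piecewise constant functions on finer and finer partitions. This proves the claim.

For $e=\{i,j\}$, the function $W_{ef}g$ is the trace on $\Gamma_e$ of a solution in the connected open set $\Omega_e:=\Omega_i\cup\Omega_j\cup(\Gamma_e\cap\Omega)$. This solution has data $g$ on $\Gamma_f$ and zero on the rest of the boundary. If $g\ge0$ and $g\ne0$, it is nonnegative by coercivity, and positive in $\Omega_e$ by Harnack's inequality \cite[Theorem 8.20]{GT}.

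Now let $V=W_{e_1e_2}\cdots W_{e_ke_1}$, and let $u_g$ be the solution in $\Omega_{e_1}$ with trace $Vg$. Fix a small ball $B$ centered on $\Gamma_{e_1}\cap\Omega$, and put $\ell(g):=\int_Bu_g$. Let $\phi\ne0$ be the trace of a smooth function supported in $B$ with values in $[0,1]$. Harnack's inequality gives $c>0$ with $Vg\ge c\,\ell(g)\phi$ for all $g\ge0$. Applying the claim to $V-c\,\ell(\cdot)\phi$ yields $\tr V\ge c\,\ell(\phi)>0$.

Finally, $-\log\det(I-\zeta W)$ has nonnegative Taylor coefficients, and its radius of convergence is the inverse of the spectral radius of $W$. If this radius is finite, it is itself a zero of the determinant, by Pringsheim's theorem. But $D(I-\zeta W)=(1-\zeta)D+\zeta A$ is coercive for $0\le\zeta\le1$.
\end{proof}

\paragraph{Proof of Theorem \ref{th:cont} (Odd Cycles, Continuous):}
let $F:=B_+^{-1}B_-O$. By Lemmas \ref{lem:fact} and \ref{lem:cont}, $F-I\in\cS$ and $\det F=\det(A^{-1}\tilde A)=e^{2\mu}>1$. Suppose that $\cT$ is nilpotent. Then $M-M'$ is invertible, and so is $Q$. The operator
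\[
 U:=(I-\cT)^{-1}(I+\cT)=\Sigma FO,\qquad\Sigma:=(QB_+)^{-1}\Sigma_0QB_+,
\]
is unipotent. Since $\Sigma^2=I$, the operator $\Sigma U\Sigma$ is unipotent too, and $(\Sigma U\Sigma)U=F\cdot OFO$. This product has determinant $e^{4\mu}>1$, which contradicts Lemma \ref{lem:uni}.\QED

\section{Construction of Optimal Transmission Conditions}\label{sec:constr}

\subsection{Complex Robin Conditions}

\paragraph{Proof of Theorem \ref{th:iff} (Existence of Optimal Operators):}
if $\cT$ is nilpotent, both determinants in \eqref{eq:det} equal one, so $\cG$ is bipartite. For existence we follow \cite{Fri}. Take $\tau=0$ and $S=\diag(p_1,\dots,p_N)$. For $k=1,\dots,N$, the sum of the principal minors of order $k$ of $A^{-1}(S-p_0\Lambda^{(2)})$ is a homogeneous polynomial in $p_0,\dots,p_N$. These $N$ polynomials in $N+1$ variables have a common complex zero other than the origin.

At this zero $p_0\ne0$. Otherwise, with $I:=\{l:p_l\ne0\}$, the polynomial of degree $|I|$ would equal $\det((A^{-1})_{II})\prod_{l\in I}p_l\ne0$. We may thus assume $p_0=1$, and then $\cN:=A^{-1}(S-\Lambda^{(2)})$ is nilpotent.

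For the Robin operators $\Phi_e=(S_{ee},I)$ we find $\Phi R_1=A(I+\cN)$ and $\Phi R_2=A\cN$. In space-time, $\Phi R_1$ is therefore invertible, and $(\Phi R_1)^{-1}\Phi R_2$ is block triangular with the nilpotent diagonal blocks $(I+\cN)^{-1}\cN$. Lemma \ref{lem:alt} applies, where for the parallel algorithm we number one color first.\QED

\subsection{Pencils with Short Jordan Chains}

We now prove Theorem \ref{th:abs}. Assumption (ii) implies $n_e\ge\kappa$ for all $e$.

\step{Choice of the Null Vectors}
By (iii) there is an $N\times r$ matrix $h$, vanishing outside the block $e_0$, such that every block $g_e$ of $g:=A^{-1}h$ has rank $r$. Put $\hat h:=R(1)g$, so that $\hat h_e=(0,h_e)$. Let $Z_e$ be the span of the columns of all $R_{k,ef}g_f$. It contains the columns of $\hat h_e$.

Let $d_-(e)$ be the least number of arrows of type 2 on a path from $e_0$ to $e$, and $d_+(e)$ the least number of arrows of type 1. Both are at most $E-1$. Define the integer intervals
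\[
 L_e:=[d_-(e),\,2E-d_+(e)],\qquad L_e^+:=[d_-(e),\,2E+1-d_+(e)].
\]
An arrow $f\to e$ of type 1 gives $d_-(e)\le d_-(f)$ and $d_+(e)\le d_+(f)+1$, so $L_f\subset L_e^+$. In the same way, an arrow of type 2 gives $L_f+1\subset L_e^+$.

\begin{lemma}\label{lem:indep}
There are real $n_f\times r$ matrices $\tv_{l,f}$, $l\in L_f$, with the following property. For each $e$, the columns of the matrices $R_{k,ef}\tv_{l,f}$, taken over $k=1,2$, all arrows $f\to e$ of type $k$ and all $l\in L_f$, are linearly independent modulo $Z_e$.
\end{lemma}
\begin{proof}
At most $E+1$ arrows end at $e$. Together with the generators of $Z_e$, we thus deal with at most $2(E+1)^2r\le\kappa/2$ vectors at $e$. We choose the columns $\xi\in X_f$ one at a time. Let $U_e$ be the span of $Z_e$ and of the vectors already obtained at $e$.

For an arrow $f\to e\ne f$, the condition $R_{k,ef}\xi\in U_e$ defines a proper subspace of $X_f$, by (ii). Since $A_{ff}$ is invertible, $(\xi,\xi')\mapsto R_{1,ff}\xi+R_{2,ff}\xi'$ is bijective. The preimage of $U_f$ lies in $U'\times U'$ for a subspace $U'$ with $\dim U'\le2\dim U_f<\kappa$. For $\xi\notin U'$, the vectors $R_{1,ff}\xi$ and $R_{2,ff}\xi$ are independent modulo $U_f$. It therefore suffices to avoid finitely many proper subspaces.
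\end{proof}

Set $\tv_{l,f}=0$ for $l\notin L_f$, let $\tv(w)=\sum_l\tv_lw^l$, and define
\[
 v(w)=\sum_{l=0}^{2E+1}v_lw^l:=w^Eg+(1-w)\tv(w),\qquad
 c(w)=\sum_lc_lw^l:=w^ER_1g+R(w)\tv(w).
\]
Then $c_{l,e}=0$ for $l\notin L_e^+$, and
\begin{align}
 R(w)v(w)&=(1-w)c(w)+w^{E+1}\hat h,\label{eq:Rv}\\
 c_{l,e}&\equiv\sum_fR_{1,ef}\tv_{l,f}-\sum_fR_{2,ef}\tv_{l-1,f}\pmod{Z_e}.\label{eq:c}
\end{align}
The first component of $c_{l,e}$ is $v_{l,e}$, and for $\alpha_l\in\C^r$,
\begin{equation}\label{eq:v}
 \sum_{l\in L_e^+}v_{l,e}\alpha_l=\sum_{l\in L_e}\tv_{l,e}(\alpha_l-\alpha_{l+1})+g_e\alpha_E .
\end{equation}
If this sum vanishes, applying $R_{1,ee}$ and Lemma \ref{lem:indep} shows that all $\alpha_l$ are equal. They then vanish, because $g_e$ has rank $r$. So the columns of the $v_{l,e}$, $l\in L_e^+$, are independent.

Let $Y_e$ be the span of the columns of the $c_{l,e}$, $l\in L_e^+$, and for $e=e_0$ also of $\hat h_{e_0}$. By what we just showed, these columns are a basis of $Y_e$, and the elements of $Y_e$ with zero first component form the range of $\hat h_e$. Moreover
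\begin{equation}\label{eq:dimY}
 \sum_e\dim Y_e\le E(2E+3)r\le\kappa .
\end{equation}
Since $L_{e_0}^+=[0,2E+1]$, the columns of $v_0,\dots,v_{2E+1}$ are independent as well. We call their span $V$.

\begin{lemma}\label{lem:seq}
If $(R_1x^j-R_2x^{j+1})_e\in Y_e$ for all $e$ and $0\le j\le2E+2$, then $x^E-2x^{E+1}+x^{E+2}\in V$. If moreover $x^j=w^jx$ with $w\ne0,1$, then $x$ is in the range of $v(w)$.
\end{lemma}
\begin{proof}
Let $\alpha^j_{l,e}\in\C^r$ be the coefficient of $c_{l,e}$ in $(R_1x^j-R_2x^{j+1})_e$. The first components give
\begin{equation}\label{eq:diff}
 x_f^j-x_f^{j+1}=\sum_{l\in L_f^+}v_{l,f}\alpha^j_{l,f}.
\end{equation}
Subtract the expansion for $j+1$ from that for $j$, and insert \eqref{eq:diff}, \eqref{eq:v} and \eqref{eq:c}. By Lemma \ref{lem:indep} we can compare coefficients modulo $Z_e$. For an arrow $f\to e$, $l\in L_f$ and $0\le j\le2E+1$ we obtain
\[
 \begin{array}{ll}
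 \mbox{type 1:}&\alpha^j_{l,f}-\alpha^j_{l+1,f}=\alpha^j_{l,e}-\alpha^{j+1}_{l,e},\\[1mm]
 \mbox{type 2:}&\alpha^{j+1}_{l,f}-\alpha^{j+1}_{l+1,f}=\alpha^j_{l+1,e}-\alpha^{j+1}_{l+1,e}.
 \end{array}
\]
For $f=e$ this says that $\alpha^j_{l,e}=\xi_e(j+l)$ depends only on $j+l$. Put $\zeta_e(m):=\xi_e(m)-\xi_e(m+1)$. Taking $l=E$ for type 1 and $l=E-1$ for type 2 gives $\zeta_f(m)=\zeta_e(m)$ for $E\le m\le3E+1$. By connectivity these values $\zeta(m)$ do not depend on $e$, and \eqref{eq:diff} yields
\[
 x^E-2x^{E+1}+x^{E+2}=\sum_{l=0}^{2E+1}v_l\,\zeta(E+l).
\]
If $x^j=w^jx$, then $\alpha^{j+1}_{l,e}=w\alpha^j_{l,e}$ and $\zeta(m+1)=w\zeta(m)$. The identity becomes $w^E(1-w)^2x=v(w)\zeta(E)$.
\end{proof}

\step{Rank of the Degenerate Pencil}
For a set $I$ of blocks let $n_I:=\sum_{e\in I}n_e$, and let $\delta_I(w)$ be the codimension in $\C^N$ of
\[
 \{x:\ (R(w)x)_e\in Y_e\mbox{ for all }e\in I\}.
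\]

\begin{lemma}\label{lem:delta}
For all $w\in\C\cup\{\infty\}$ we have $\delta_I(w)\ge n_I-r$. We have $\delta_I(w)\ge n_I$ if $e_0\notin I$, and also if $I$ is a proper subset and $w\ne0,1,\infty$.
\end{lemma}
\begin{proof}
For $w=1$ the conditions say that $(Ax)_e$ is in the range of $h_e$ for $e\in I$, and the claim follows from the invertibility of $A$.

Let $w\ne1$, and suppose that an arrow enters $I$ from outside, where only type 1 counts for $w=0$ and only type 2 for $w=\infty$. By \eqref{eq:R} and (ii), the block rows $I$ of $R(w)$ then have rank at least $n_I+\kappa$, and \eqref{eq:dimY} gives $\delta_I(w)\ge n_I$.

If no such arrow enters $I$, the conditions involve only the components $x_e$, $e\in I$, and $n_I-\delta_I(w)$ is the dimension of their solution space. There are three cases.
\begin{itemize}
\item $w\ne0,\infty$: by strong connectivity a nonempty $I$ contains all blocks. By Lemma \ref{lem:seq}, the dimension is at most $r$.

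\item $w=0$: let $\alpha_{l,e}$ be the coefficient of $c_{l,e}$ in $(R_1x)_e$, so that $x_e=\sum_lv_{l,e}\alpha_{l,e}$ for $e\in I$. We compare coefficients as before, for arrows $f\to e\in I$ and $l\in L_f$. Type 2 gives $\alpha_{l+1,e}=0$, and then type 1 gives $\alpha_{l,e}=\alpha_{l,f}$. In particular only $\alpha_e:=\alpha_{d_-(e),e}$ can be nonzero. Follow backwards a path from $e_0$ to $e$ which realizes $d_-(e)$. Along arrows of type 1 we stay in $I$, and neither $d_-$ nor $\alpha_e$ changes. At the head of an arrow of type 2 this coefficient is zero. Hence $\alpha_e=0$, or else $e_0\in I$ and $\alpha_e=\alpha_{e_0}$.

\item $w=\infty$: expanding $(R_2x)_e$ instead, type 1 gives $\alpha_{l,e}=0$, and then type 2 gives $\alpha_{l+1,e}=\alpha_{l+1,f}$. Only $\alpha_{2E+1-d_+(e),e}$ can be nonzero, and we follow backwards a path which realizes $d_+(e)$.
\end{itemize}
In the last two cases the dimension is thus at most $r$, and it is zero if $e_0\notin I$.
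\end{proof}

Let $\cF$ be the linear space of all $\Phi$ with $\Phi_eY_e=0$ for every $e$. By \eqref{eq:Rv}, $\Phi R(w)v(w)=0$ for $\Phi\in\cF$. We also introduce the maps
\[
 \mathcal O_k(\Phi):(x^0,\dots,x^k)\mapsto\big(\Phi(R_1x^j-R_2x^{j+1})\big)_{0\le j<k}.
\]

\begin{lemma}\label{lem:generic}
There is a real $\Phi_0\in\cF$ such that
\begin{enumerate}
\item[(a)] $\Phi_0R(w)$ has rank $N-r$ for all $w\in\C\cup\{\infty\}$;
\item[(b)] for $w=0,1,\infty$, its rows outside the block $e_0$ are independent;
\item[(c)] for $w=2$ and every $e$, its rows outside the block $e$ are independent;
\item[(d)] for $k\le N$, the rank of $\mathcal O_k$ on $\cF$ is maximal at $\Phi_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The real points are Zariski dense in the complexification of $\cF$. It thus suffices to show that each property holds outside a proper algebraic subset. This is clear for (d).

We use Rado's theorem \cite{Rado} in its defect form: if row number $a$ of a matrix can be chosen freely in a subspace $\mathcal W_a$, the largest possible rank is the minimum of
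\[
 \dim\sum_{a\in\mathcal K}\mathcal W_a+\#\{a\notin\mathcal K\}
\]
over all sets $\mathcal K$ of rows. The rows of $\Phi_e$ vary freely in the annihilator of $Y_e$. For $\Phi R(w)$ the dimension above is therefore $\delta_I(w)$, where $I$ is the set of blocks which $\mathcal K$ meets. Lemma \ref{lem:delta} now gives (b), (c), and a generic rank of at least $N-r$ at each fixed $w$. The rank never exceeds $N-r$, since $v(w)$, or $v_{2E+1}$ at infinity, provides $r$ independent null vectors.

It remains to treat all $w\ne0,1,\infty$ at once. For such $w$, the same formula shows that the generic rank is still $N-r$ after any one row is deleted. A nonconstant common factor of the minors of order $N-r$ would depend on some row of $\Phi$, yet divide a nonzero minor which does not involve this row. There is thus no such factor, and the set of $\Phi$ for which the rank drops at $w$ has codimension at least two. The union of these sets over the single parameter $w$ lies in a hypersurface.
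\end{proof}

\step{Size of the Kronecker Blocks}
Let $p_0:=2E+2$, and let $\cN_i$ be the upper shift matrix of order $p_0+\eta_i$, with $\eta_i\ge0$. Cutting after row $p_0-1$ and after column $p_0$ gives
\begin{equation}\label{eq:cut}
 I-w\cN_i=\begin{pmatrix}\sL_i&0\\ \sX_i&\sM_i\end{pmatrix},
\end{equation}
where $\sL_i$ and $\sM_i$ are the singular Kronecker blocks with right minimal index $2E+1$ and left minimal index $\eta_i$.

By (a), the real Kronecker form \cite[Chapter XII]{Gant} of $\Phi_0R(w)$ has no regular part, and $r$ singular blocks of each kind. Since $v(w)$ has full rank for every $w$, and so has its leading coefficient, it is a minimal basis of the kernel \cite{For}. The right minimal indices are therefore all equal to $2E+1$. Hence, for suitable $\eta_1\le\dots\le\eta_r$ and real invertible $G_0,H_0$,
\[
 G_0\Phi_0R(w)H_0=\begin{pmatrix}\sL&0\\0&\sM\end{pmatrix},\qquad
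 H_0^{-1}v(w)=\begin{pmatrix}v^1(w)\\0\end{pmatrix},
\]
with $\sL=\bigoplus_{i=1}^r\sL_i$ and $\sM=\bigoplus_{i=1}^r\sM_i$. As $\dim V=rp_0$, the columns of the coefficients of $v^1$ are a basis of $\R^{rp_0}$, and the first $rp_0$ columns of $H_0$ span $V$.

\begin{lemma}\label{lem:size}
We have $p_0+\eta_r\le EN/r+1$.
\end{lemma}
\begin{proof}
We claim that $\eta_r\le E\eta_1+2E+3$. Suppose not, and put $k:=\eta_r-1$. The columns $x^0,\dots,x^k$ of $H_0$ which belong to $\sM_r$ are independent modulo $V$, and form a null vector of $\mathcal O_k(\Phi_0)$. The block $\sM_1$ gives a row vector $y(w)=\sum_jy_jw^j\ne0$ of degree $\eta_1$ with $y(w)\Phi_0R(w)=0$. For $0\le m\le k-1-\eta_1$, the coefficients of $w^my(w)$ form a left null vector of $\mathcal O_k(\Phi_0)$.

By (d), every $\mathcal O_k(\Psi)$, $\Psi\in\cF$, maps the kernel of $\mathcal O_k(\Phi_0)$ into its range. Indeed, otherwise the rank would be larger at $\Phi_0+\eps\Psi$ for small $\eps\ne0$. Consequently
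\[
 \sum_jy_j\Psi(R_1x^{m+j}-R_2x^{m+j+1})=0\qquad\mbox{for all }\Psi\in\cF .
\]
By (c), each block $e$ contains a nonzero entry $\pi_e(w)=\sum_j\pi_{e,j}w^j$ of $y(w)$. Taking $\Psi$ with only the corresponding row nonzero, we find
\[
 \sum_j\pi_{e,j}(R_1x^{m+j}-R_2x^{m+j+1})_e\in Y_e,\qquad0\le m\le k-1-\eta_1 .
\]
Let $\pi(w)=\sum_j\pi_jw^j:=\prod_e\pi_e(w)$, which has degree at most $E\eta_1$, and put $\hat x^m:=\sum_j\pi_jx^{m+j}$. Then $(R_1\hat x^m-R_2\hat x^{m+1})_e\in Y_e$ for all $e$ and $0\le m\le k-1-E\eta_1$, and this range includes $2E+2$. By Lemma \ref{lem:seq}, $\hat x^E-2\hat x^{E+1}+\hat x^{E+2}\in V$. But this is the combination of the $x^j$ with the coefficients of $w^E(1-w)^2\pi(w)\ne0$, a contradiction.

Counting columns gives $N=rp_0+\sum_i\eta_i$, so $\eta_1\le N/r-p_0$. With the claim, we obtain $p_0+\eta_r\le EN/r-2E^2+2E+5\le EN/r+1$.
\end{proof}

\step{Perturbation to a Nilpotent Iteration}
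We write $\Psi_{11},\Psi_{12},\Psi_{21},\Psi_{22}$ for the four blocks of the pencil $G_0\Psi R(w)H_0$.

\begin{lemma}\label{lem:onto}
Every real pencil $\sX$ of the size of $\Psi_{21}$ can be written as $\sX=\Psi_{21}+G'\sL+\sM H'$, with a block diagonal $\Psi$ and constant matrices $G',H'$.
\end{lemma}
\begin{proof}
We first show that every $N\times r$ matrix polynomial $q$ of degree at most $2E+2$ has the form
\begin{equation}\label{eq:q}
 q=\Psi Rv+\Phi_0R\dot v,\qquad\deg\dot v\le2E+1 .
\end{equation}
We can prescribe $\Psi_e$ freely on our basis of $Y_e$. By \eqref{eq:Rv}, the block $e_0$ of $\Psi Rv$ is then an arbitrary polynomial of degree at most $2E+2$. The other blocks can be any multiples of $w^{E-1}(1-w)$ of degree at most $E+3$.

We bring these other blocks of $q-\Phi_0R\dot v$ into this form using (b). The case $w=0$ lets us choose $\dot v_0,\dots,\dot v_{E-2}$ successively to remove the degrees $0,\dots,E-2$. The case $w=\infty$ lets us choose $\dot v_{2E+1},\dots,\dot v_{E+3}$ to remove the degrees $2E+2,\dots,E+4$. The case $w=1$ lets us choose $\dot v_E$ to remove the value at $1$. This proves \eqref{eq:q}.

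Now take $q=G_0^{-1}\binom{0}{\sX v^1}$. The lower block of \eqref{eq:q}, multiplied by $G_0$, reads $\sX v^1=\Psi_{21}v^1+\sM\dot v^2$. Since the coefficients of $v^1$ form a basis, $\dot v^2=H'v^1$ for a constant $H'$. The rows of $\sX-\Psi_{21}-\sM H'$ thus annihilate $v^1$. Multiplication by $v^1$ maps the $2rp_0$ dimensional space of rows of degree at most one onto a space of dimension $r(p_0+1)$. Its kernel is therefore spanned by the $r(p_0-1)$ rows of $\sL$, which gives $G'$.
\end{proof}

\paragraph{Proof of Theorem \ref{th:abs}:}
consider the rescaled pencil
\begin{align*}
 \mathcal P_\eps(\Psi)&:=\diag(I,\eps^{-1}I)\,G_0(\Phi_0+\eps\Psi)R(w)H_0\,\diag(I,\eps I)\\
 &\phantom{:}=\begin{pmatrix}\sL+\eps\Psi_{11}&\eps^2\Psi_{12}\\ \Psi_{21}&\sM+\eps\Psi_{22}\end{pmatrix},
\end{align*}
which is smooth at $\eps=0$. By Lemma \ref{lem:onto}, with $\Psi,G',H'$ chosen linearly in $\sX$,
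\[
 \begin{pmatrix}I&0\\G'&I\end{pmatrix}\mathcal P_0(\Psi)\begin{pmatrix}I&0\\H'&I\end{pmatrix}
 =\begin{pmatrix}\sL&0\\ \sX&\sM\end{pmatrix}.
\]
Take $\sX=\bigoplus\sX_i$ from \eqref{eq:cut} and permute rows and columns. This gives a solution of $G\mathcal P_0(\Psi)H=I-w\cN$ with $\cN=\bigoplus\cN_i$, whose index is bounded by Lemma \ref{lem:size}.

We show that the differential in $(\Psi,G,H)$ is onto at this solution. Its range contains all $\dot G(I-w\cN)+(I-w\cN)\dot H$. We can therefore remove any constant term, and the range contains all $w(\cN\dot H-\dot H\cN)$. Let $\mathsf E_{p,q}$ be the matrix units in one block $(i,i')$. By varying $\sX$, the range contains $w\mathsf E_{p,q}$ whenever $p\ge p_0\ge q$. The commutators give
\[
 w\mathsf E_{p,q}\equiv w\mathsf E_{p-1,q-1}\quad\mbox{for }q\ge2,\qquad\mbox{with }\mathsf E_{0,q-1}:=0 .
\]
Moving along its diagonal, a unit with $p<q$ thus becomes zero, and a unit with $p\ge q$ reaches the region $p\ge p_0\ge q$. The differential is onto.

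By the implicit function theorem, $G\mathcal P_\eps(\Psi)H=I-w\cN$ has a solution with surjective differential for small $\eps\ne0$. We take $\Phi=\Phi_0+\eps\Psi$, and absorb the remaining factors into $G$ and $H$.\QED

\subsection{Real and Causal Conditions}

Besides the blocks $(\Lambda_i)_{ef}$ we need a similar matrix for the whole domain. Slit $\Omega$ along $\Gamma_e$ and $\Gamma_f$, by doubling the unknowns there. Let $\Lambda^{\rm slit}_{ef}$ be the $2n_e\times2n_f$ matrix which maps Dirichlet data on both sides of $\Gamma_f$, with zero data on $\Gamma_e$, to the fluxes on both sides of $\Gamma_e$. The next proof uses the path expansion familiar from planar networks \cite{CIM,Fomin}.

\begin{lemma}\label{lem:rank}
Under the assumptions of Theorem \ref{th:real}, and for $\tau=0$ and $e\ne f$, the matrix $\Lambda^{\rm slit}_{ef}$ has rank at least $\kappa$. So has $(\Lambda_i)_{ef}$ if $e$ and $f$ contain $i$.
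\end{lemma}
\begin{proof}
Both matrices are blocks of the Schur complement of an M-matrix $\mathsf A$, obtained by eliminating a set $I$ of interior unknowns. Let $\mathsf Q$ and $\mathsf P$ be the first and last unknowns of the $\kappa$ channels. The corresponding minor is $\det\mathsf A[\mathsf P\cup I,\mathsf Q\cup I]/\det\mathsf A[I,I]$. A nonzero term of the numerator consists of $\kappa$ disjoint channels from $\mathsf Q$ to $\mathsf P$, which induce a bijection $\pi$, and a permutation of the remaining set $I'\subset I$. Since the off-diagonal entries are nonpositive, the numerator equals
\[
 (-1)^\kappa\sum_{\rm channel\ systems}\operatorname{sgn}(\pi)\,\Big(\prod\mbox{weights along the channels}\Big)\det\mathsf A[I',I'] .
\]
The sum is not empty, and the principal minors in it are positive.

For $d=2$, shorten the two arcs slightly and open the sphere along them. The channels become disjoint curves joining the two boundary circles of an annulus, and such curves preserve the cyclic order. Any two bijections $\pi$ thus differ by a cyclic shift, which is even because $\kappa$ is odd. All terms have the same sign.

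For $d\ge3$, the sum is a polynomial in the weights. Set all $m_{\sigma K}=1$, and set $m_{K\sigma}=1$ if $\sigma$ follows $K$ on one of the given channels and $m_{K\sigma}=0$ otherwise. Then $\mathsf A$ is still a nonsingular M-matrix, and exactly one term remains. The polynomial is therefore not zero.
\end{proof}

\paragraph{Proof of Theorem \ref{th:real} (Mesh Independent Number of Iterations):}
take first $\tau=0$. Assumption (i) of Theorem \ref{th:abs} holds because $A$ is an M-matrix. Assumption (ii) follows from Lemma \ref{lem:rank}, since $\cG$ is connected and two edges share at most one vertex. To obtain (iii) we change coordinates in the Cauchy data.

Fix $e_0$. By \eqref{eq:tri}, there is a unique family of local solutions with a given jump of the Cauchy data on $\Gamma_{e_0}$ and no other jump. For $e\ne e_0$, let $C_e$ map this jump to the Cauchy data on $\Gamma_e$. The kernels of $C_e$ and of $\Lambda^{\rm slit}_{ee_0}$ both parametrize those families whose Cauchy data on $\Gamma_e$ vanish. Both matrices have $2n_{e_0}$ columns, so $\rank C_e\ge\kappa$.

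Now replace the Cauchy data $(x,\phi)$ on each $\Gamma_e$ by $(x+\Theta_e\phi,\phi)$, with small real matrices $\Theta_e$. The local solutions are still parametrized by the first components. This defines new matrices $\Lambda_i^\Theta$ and $A^\Theta$, close to the old ones, for which Lemma \ref{lem:alt} holds with the same proof. Assumptions (i), (ii) and the invertibility of $(A^{-1})_{e_0e_0}$ persist. A jump $(0,h)$ in the new coordinates is a jump $(-\Theta_{e_0}h,h)$ in the old ones, so for $e\ne e_0$
\[
 \big((A^\Theta)^{-1}\big)_{ee_0}=\begin{pmatrix}I&\Theta_e\end{pmatrix}C_e\begin{pmatrix}-\Theta_{e_0}\\I\end{pmatrix}.
\]
For generic $\Theta$ this has rank $\min(n_e,n_{e_0},\rank C_e)\ge\kappa$, which is (iii).

Apply Theorem \ref{th:abs} with $r=\lfloor\kappa/(4(E+1)^2)\rfloor\ge\kappa/(8(E+1)^2)$. The index $m$ of $\cN$ satisfies $m+1\le EN/r+2\le n^*$. The pencil $R$ is analytic in $\tau$, and \eqref{eq:target} holds at a point of submersion. The analytic implicit function theorem thus gives real power series $\Phi(\tau)$, $G(\tau)$, $H(\tau)$ which satisfy \eqref{eq:target} for small $\tau$, with the same $\cN$. Hence $\Phi R_1$ is an invertible power series, and
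\[
 \big((\Phi R_1)^{-1}\Phi R_2\big)^m=H(\tau)\cN^mH(\tau)^{-1}=0 .
\]
Substituting the time shift for $\tau$ turns $\Phi$ into a causal convolution, and preserves these identities for every $N_t$. Lemma \ref{lem:alt} completes the proof.\QED

\section{A Closed Form Example}

\paragraph{Proof of Theorem \ref{th:ring} (Periodic Strips, Continuous):}
for odd $J$ we apply Theorem \ref{th:cont}. Let $J$ be even, and let the interfaces be at $0=x_0<x_1<\dots<x_J=\ell$, with $x_J$ identified with $x_0$. Shifting the labels by $J/2$ if necessary, we can assume $x_{J/2}\ge\ell/2$. Let $H$ be the smallest strip width.

With $\vec a=(a,c)$ and the Fourier variable $k$ along the interfaces, the transparent operators of the half planes are, as in \cite{BGGH},
\[
 \cB^\pm:=\frac z2\pm\Big(\nu\partial_x-\frac a2\Big),\qquad z:=\sqrt{a^2+4\nu(b+s+ick+\nu k^2)} .
\]
At $x_j$, $1\le j\le J$, we use
\begin{equation}\label{eq:ringB}
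 \cB^-+\alpha_j\cB^+\ \mbox{ for the right strip},\qquad
 \cB^++\beta_j\cB^-\ \mbox{ for the left strip}.
\end{equation}
Put $t(x):=e^{-xz/2\nu}$, $t:=t(\ell)$ and $\chi:=2t\cosh(a\ell/2\nu)$. We take $\beta_j=0$ for $j<J$, $\beta_J=t(H)$, and
\begin{equation}\label{eq:ringalpha}
 \alpha_j=\frac{t^2(j-(j-1)\theta)-(1-\theta)\chi\,(j-\frac J2)_+}{\beta_J\,t(\ell-x_j)^2},\qquad
 \theta:=\frac{J(2t^2-\chi)}{2+2(J-1)t^2-J\chi}.
\end{equation}
The number $\theta$ is chosen so that $\alpha_J\beta_J=\theta$.

\step{Size of the Symbols}
For large $\Re s$, we have $\Re z\ge|z|/\sqrt2$, and this is large uniformly in $k$. Hence $t$, $\chi$ and $\theta$ are small. The first term of $\alpha_j\beta_J$ is $O(|t(2x_j)|)$. The second occurs only for $j>J/2$, where it is $O(|t(2x_j-\ell)|)$ and $2x_j-\ell\ge2H$. All $\alpha_j$ and $\beta_j$ are therefore $O(|t(H)|)$ and analytic in $s$, so they define causal smoothing operators. In the unknowns $\cB^-u(x_{j-1})$ and $\cB^+u(x_j)$, each subdomain problem is a $2\times2$ system uniformly close to the identity, and is well posed.

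\step{Absence of Nonzero Eigenvalues}
Suppose that the $2J\times2J$ symbol of $\cT$ has an eigenvalue $1/\zeta\ne0$. We follow the vector $(\cB^-u,\cB^+u)^T$ of an eigenfunction once around the torus. Across a strip of width $h$ it is multiplied by $e^{ah/2\nu}\diag(t(h),t(h)^{-1})$. Across $x_j$ it is multiplied by
\[
 Q_j^{-1}\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix}Q_j
 =\frac1{1-\alpha_j\beta_j}\begin{pmatrix}\zeta-\alpha_j\beta_j\zeta^{-1}&\alpha_j(\zeta-\zeta^{-1})\\
 -\beta_j(\zeta-\zeta^{-1})&\zeta^{-1}-\alpha_j\beta_j\zeta\end{pmatrix},
\]
where $Q_j=\left(\begin{smallmatrix}1&\alpha_j\\ \beta_j&1\end{smallmatrix}\right)$. The total product is $e^{a\ell/2\nu}\Pi$ with $\det\Pi=1$. It has the eigenvalue one, so $\tr\Pi=\chi/t$.

All factors of $\Pi$ except the one at $x_J$ are upper triangular. Their product has the diagonal entries $(t\zeta^{J-1})^{\pm1}$ and the upper entry $(\zeta-\zeta^{-1})\sum_{j<J}\alpha_jt(\ell-2x_j)\zeta^{J-2j}$. With $w=\zeta^2$, we obtain
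\begin{equation}\label{eq:char}
 (1-\theta)\zeta^J(t\tr\Pi-\chi)=P(w)-(1-w)^2\sum_{j=1}^{J-1}\alpha_j\beta_J\,t(\ell-x_j)^2w^{J-1-j},
\end{equation}
where
\[
 P(w):=1-\theta w-(1-\theta)\chi w^{J/2}+t^2w^{J-1}(w-\theta).
\]
This is a polynomial because $J$ is even, and $P'(1)=0$ by the choice of $\theta$. Apply to each of its terms the identity
\[
 w^n=1+n(w-1)+(1-w)^2\sum_{m\ge0}(n-1-m)_+w^m .
\]
By \eqref{eq:ringalpha}, the right hand side of \eqref{eq:char} then reduces to the constant $P(1)=(1-\theta)(1-\chi+t^2)\ne0$, while the left hand side is zero. This contradiction shows that $\cT^{2J}=0$, so the iterate $2J+1$ is exact.\QED

\section{Conclusion}

For monotone finite volume discretizations of advection reaction diffusion equations, we have characterized the non-overlapping decompositions on which Schwarz waveform relaxation can be a direct solver. The alternating algorithm always can, and the parallel algorithm can exactly when two colors suffice. The checkerboards used in the experiments of \cite{BGGH} are of this kind, whereas a single triple point rules out finite termination. The explicit operators for periodic strips show what a loop requires: small reflections are added to the transparent conditions, and these cancel the error which has travelled around the loop.

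Several questions remain open. For the differential equation we proved the obstruction only without cross points, and existence only for periodic strips with constant coefficients. We do not know whether the operators of Theorem \ref{th:real} can be chosen bounded under mesh refinement, nor how the smallest possible number of iterations depends on the graph. Our analysis also does not cover overlap, nodal finite elements with unknowns at the cross points, or parallel algorithms whose transmission operators couple several interfaces.

\begin{thebibliography}{99}
\small
\bibitem{AGK} A. Alfonso Rodriguez, M. J. Gander and F. Kwok. A first closed-form Robin parameter for optimized Schwarz waveform relaxation as a function of iteration count, overlap, and time window length. arXiv:2611.05576, 2026.
\bibitem{BGGH} D. Bennequin, M. J. Gander, L. Gouarin and L. Halpern. Optimized Schwarz waveform relaxation for advection reaction diffusion equations in two dimensions. \emph{Numer. Math.} 134, 2016. arXiv:1407.1197.
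\bibitem{BP} A. Berman and R. J. Plemmons. \emph{Nonnegative Matrices in the Mathematical Sciences}. SIAM, 1994.
\bibitem{CGS} F. Chaouqui, M. J. Gander and K. Santugini-Repiquet. On nilpotent subdomain iterations. In \emph{Domain Decomposition Methods in Science and Engineering XXIII}. Springer, 2017.
\bibitem{CP} X. Claeys and E. Parolin. Robust treatment of cross-points in optimized Schwarz methods. \emph{Numer. Math.} 151, 2022.
\bibitem{CIM} E. B. Curtis, D. Ingerman and J. A. Morrow. Circular planar graphs and resistor networks. \emph{Linear Algebra Appl.} 283, 1998.
\bibitem{Fomin} S. Fomin. Loop-erased walks and total positivity. \emph{Trans. Amer. Math. Soc.} 353, 2001.
\bibitem{For} G. D. Forney. Minimal bases of rational vector spaces, with applications to multivariable linear systems. \emph{SIAM J. Control} 13, 1975.
\bibitem{Fri} S. Friedland. Inverse eigenvalue problems. \emph{Linear Algebra Appl.} 17, 1977.
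\bibitem{GHN} M. J. Gander, L. Halpern and F. Nataf. Optimal convergence for overlapping and non-overlapping Schwarz waveform relaxation. In \emph{Eleventh International Conference on Domain Decomposition Methods}, 1999.
\bibitem{GK} M. J. Gander and F. Kwok. Optimal interface conditions for an arbitrary decomposition into subdomains. In \emph{Domain Decomposition Methods in Science and Engineering XIX}, 101--108. Springer, 2011.
\bibitem{GS} M. J. Gander and A. M. Stuart. Space-time continuous analysis of waveform relaxation for the heat equation. \emph{SIAM J. Sci. Comput.} 19, 1998.
\bibitem{GZ} M. J. Gander and H. Zhang. Schwarz methods by domain truncation. \emph{Acta Numer.} 31, 2022.
\bibitem{Gant} F. R. Gantmacher. \emph{The Theory of Matrices}, Vol. 2. Chelsea, 1959.
\bibitem{GiKe} E. Giladi and H. B. Keller. Space-time domain decomposition for parabolic problems. \emph{Numer. Math.} 93, 2002.
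\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}, 2nd edition. Springer, 1983.
\bibitem{HTJ} T. Hagstrom, R. P. Tewarson and A. Jazcilevich. Numerical experiments on a domain decomposition algorithm for nonlinear elliptic boundary value problems. \emph{Appl. Math. Lett.} 1, 1988.
\bibitem{LeJan} Y. Le Jan. \emph{Markov Paths, Loops and Fields}. Lecture Notes in Math. 2026. Springer, 2011.
\bibitem{LJ} W. Leng and L. Ju. An additive overlapping domain decomposition method for the Helmholtz equation. \emph{SIAM J. Sci. Comput.} 41, 2019.
\bibitem{Nataf} F. Nataf. Recent developments on optimized Schwarz methods. In \emph{Domain Decomposition Methods in Science and Engineering XVI}. Springer, 2007.
\bibitem{NRS} F. Nataf, F. Rogier and E. de Sturler. Optimal interface conditions for domain decomposition methods. Report 301, CMAP, \'Ecole Polytechnique, 1994.
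\bibitem{Nier} F. Nier. Remarques sur les algorithmes de d\'ecomposition de domaines. \emph{S\'eminaire \'Equations aux D\'eriv\'ees Partielles}, \'Ecole Polytechnique, 1998--1999, Expos\'e 9.
\bibitem{Rado} R. Rado. A theorem on independence relations. \emph{Quart. J. Math.} 13, 1942.
\bibitem{RSW} J. Rosenthal, J. M. Schumacher and J. C. Willems. Generic eigenvalue assignment by memoryless real output feedback. \emph{Systems Control Lett.} 26, 1995.
\bibitem{Simon} B. Simon. \emph{Trace Ideals and Their Applications}, 2nd edition. AMS, 2005.
\bibitem{Wang} X. Wang. Pole placement by static output feedback. \emph{J. Math. Systems Estim. Control} 2, 1992.
\end{thebibliography}

\end{document}
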